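# A short proof of the Wu–Guo theorem on the Knudsen layer in a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Guo proved that the solution of the steady neutron transport equation in the unit disk equals a harmonic function plus a geometrically corrected boundary layer, up to $O(\varepsilon)$ in $L^\infty$. They also proved that the classical flat layer can leave an error of order one. We give a short, self-contained proof of both statements, including the theory of the Milne problem that they require. The proof uses one explicit barrier and needs no energy estimates or higher-order boundary layers. The counterexample is solved in closed form, and its error is exactly $1$ for every $\varepsilon$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega$ be the open unit disk and $0<\varepsilon\le 1$. Consider

$$
\mathcal Lu^\varepsilon:=\varepsilon w\cdot\nabla_xu^\varepsilon+u^\varepsilon-\bar u^\varepsilon=0\quad\text{in }\Omega\times S^1,
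\qquad u^\varepsilon=g\quad\text{on }\Gamma^-, \tag{1}
$$

where $\Gamma^-=\{|x|=1,\ x\cdot w<0\}$. A bar always denotes the average over the velocity circle, and $\|\cdot\|$ is the supremum norm.

We use the coordinates of [9]:

$$
x=r(\cos\theta,\sin\theta),\qquad
w=-\big(\sin(\phi-\theta),\cos(\phi-\theta)\big),\qquad
\eta=\frac{1-r}{\varepsilon}.
$$

Then $\Gamma^-=\{\eta=0,\ \sin\phi>0\}$, the datum is a function $g(\theta,\phi)$, and

$$
\varepsilon w\cdot\nabla_x=\sin\phi\,\partial_\eta-\frac{\varepsilon}{r}\cos\phi\,(\partial_\phi+\partial_\theta). \tag{2}
$$

For a bounded Lipschitz force $F(\eta)\le0$, the *Milne problem* is

$$
\sin\phi\,\partial_\eta f+F(\eta)\cos\phi\,\partial_\phi f+f-\bar f=0\quad(\eta>0),
\qquad f(0,\phi)=h(\phi)\quad(\sin\phi>0). \tag{3}
$$

Lemmas 1 and 2 below show that, for bounded data, (1) and (3) have unique bounded solutions, and that the solution of (3) tends to a constant as $\eta\to\infty$.

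Fix smooth cutoffs $\psi,\psi_0:[0,\infty)\to[0,1]$ with

$$
\psi=1\text{ on }[0,\tfrac12],\quad \psi=0\text{ on }[\tfrac34,\infty),\qquad
\psi_0=1\text{ on }[0,\tfrac14],\quad \psi_0=0\text{ on }[\tfrac38,\infty).
$$

For each $\theta$, let $f(\eta,\theta,\phi)$ solve (3) with

$$
h=g(\theta,\cdot),\qquad F(\eta)=-\frac{\varepsilon\psi(\varepsilon\eta)}{1-\varepsilon\eta},
$$

and let $q(\theta)$ be its limit as $\eta\to\infty$. The interior solution $U_0^\varepsilon$ is the harmonic extension of $q$ to $\Omega$. The corrected boundary layer is

$$
\mathscr U_0^\varepsilon=\psi_0(\varepsilon\eta)\,(f-q).
$$

The same construction with $F=0$ gives the classical interior solution $U_0$ and the classical layer $\mathscr U_0$.

**Theorem.**

**(A)** *Let $g(\theta,\phi)$ be Borel measurable and $C^2$ in $\theta$, with $g$, $\partial_\theta g$, $\partial_\theta^2g$ bounded. Then*

$$
\|u^\varepsilon-U_0^\varepsilon-\mathscr U_0^\varepsilon\|_{L^\infty(\Omega\times S^1)}
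\le C\varepsilon\big(\|g\|+\|\partial_\theta g\|+\|\partial_\theta^2g\|\big),
$$

*where $C$ depends only on $\psi_0$.*

**(B)** *If $g=\cos\phi$, then for every $\varepsilon$,*

$$
\|u^\varepsilon-U_0-\mathscr U_0\|_{L^\infty(\Omega\times S^1)}=1.
$$

This contains the main theorem of Wu and Guo [9, Theorem 1.2]. They prove the $O(\varepsilon)$ bound for $g\in C^3(\Gamma^-)$, and in (B) they obtain an unspecified positive lower bound for small $\varepsilon$. Their theorem disproved the $L^\infty$ estimate for the classical expansion stated in [2]. We do not treat their separate result on diffuse reflection [9, §5].

### 1.2. Previous proofs

The proof in [9] has four parts:

1. A remainder estimate in the disk, obtained by penalization, an $L^2$ estimate and a double Duhamel iteration. It loses a factor $\varepsilon^{-3}$.
2. A theory of (3) with sources, built from penalized finite slabs and from $L^2$, $L^\infty$ and weighted estimates.
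3. Interior and boundary layer expansions to third order, which compensate for the loss in part 1.
4. For (B), an argument by contradiction based on asymptotics near the grazing set.

I know of no simpler proof in the literature. The extensions to the annulus [10] and to convex domains [7, 8] also pass from integral estimates to $L^\infty$. Li, Lu and Sun [5] use the results of [9] as input. Guo and Wu [4] need only a leading-order layer, but their conclusion is an $O(\varepsilon^{1/2})$ estimate in $L^2$. On convex polygons, Ouyang and Wu [6] obtain the remainder estimate from a comparison principle. In our normalization it loses $\varepsilon^{-2}$, and they use higher-order expansions.

### 1.3. What is new

The four parts above are replaced as follows.

1. One explicit barrier gives well-posedness of both (1) and (3). It also gives a remainder estimate with **no loss in $\varepsilon$** for sources concentrated in the layer (Lemma 1).
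2. The oscillation of a Milne solution contracts by an absolute factor each time $\eta$ increases by $2$. This gives the limit and the decay, using only the sign of $F$ (Lemma 2).
3. The harmonic function $U_0^\varepsilon$ is within $O(\varepsilon)$ of an **exact** solution of the transport equation (Lemma 3). So there is no interior residual, and the leading layer suffices.
4. For $g=\cos\phi$, the velocity averages vanish by symmetry, and the solutions are explicit.

The general tools are classical. Maximum principles for diffusion limits go back at least to [1, 2]. Barriers built from the distance to a convex boundary are used for radiative transfer in [3], and barriers for a wedge problem are used in [6]. Lemma 2 is a form of Doeblin's minorization argument; ergodic methods for flat half-space problems appear in [2]. The polynomials in Lemma 3 are terminating Hilbert expansions. No result from these papers is used below.

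## 2. One barrier for both problems

We treat the disk and the Milne problem together. Let $z$ denote a point of the open phase space, either $(x,w)$ or $(\eta,\phi)$, and put $\sigma=\sin\phi$. A dot denotes the derivative along characteristics. In the disk these are the chords $\dot x=\varepsilon w$, $\dot w=0$.

By (2) and (3), $\dot\sigma$ equals $-(\varepsilon/r)\cos^2\phi$ or $F\cos^2\phi$. So in both cases

$$
\dot\eta=\sigma,\qquad \sigma\text{ is nonincreasing along characteristics.} \tag{4}
$$

On a diameter, $\sigma$ jumps from $1$ to $-1$ at the centre. We set $\sigma=0$ there, which preserves monotonicity.

Both problems are cases of

$$
\dot u+u-\bar u=S,\qquad u=h\quad\text{on }\{\eta=0,\ \sigma>0\}, \tag{5}
$$

with bounded Borel $S$ and $h$. A *solution* is a bounded Borel function that, on each characteristic, is absolutely continuous, satisfies the equation at almost every time, and takes the value $h$ at the entry point if there is one.

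Let $z_t$ be the point reached by following the characteristic *backward* from $z$ for time $t$. Let $\tau=\tau(z)\in(0,\infty]$ be the time at which it reaches $\eta=0$. If $\tau<\infty$, then (4) gives $\sigma(z_\tau)\ge\eta(z)/\tau>0$, so $z_\tau$ is an inflow point. Define the positive linear operators

$$
Ah(z)=e^{-\tau}h(z_\tau),\qquad
TS(z)=\int_0^\tau e^{-t}S(z_t)\,dt,\qquad
Ku=T\bar u,
$$

with $Ah(z)=0$ if $\tau=\infty$. Integrating along characteristics shows that (5) is equivalent to

$$
u=Ah+Ku+TS. \tag{6}
$$

Note that $A1+K1=1$.

**Lemma 1.** *The following hold both in the disk and for the Milne problem.*

*(a) If $S=0$, then (5) has a unique solution. It is linear in $h$ and satisfies $\inf h\le u\le\sup h$.*

*(b) If $u$ solves (5) and $|S|\le Ne^{-k\eta}$ with $0<k\le\frac14$, then $\|u\|\le\|h\|+6N/k^2$.*

*Proof.* For $0<k\le\frac14$, set

$$
\rho=e^{-k\eta},\qquad p(\sigma)=1+k\sigma+k^2\sigma^2,\qquad
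b=1+2k-\rho\,p(\sigma).
$$

On $[-1,1]$ the polynomial $p$ is increasing and $0<p\le1+2k$. Hence

$$
0\le1-\rho\le b\le\tfrac32 .
$$

By (4), $\dot b\ge k\sigma\rho p$. Since $\bar p=1+k^2/2$ and $(1-k\sigma)p=1-k^3\sigma^3$, we get

$$
\dot b+b-\bar b\ \ge\ \rho\big(\bar p-(1-k\sigma)p\big)
=\rho\Big(\frac{k^2}{2}+k^3\sigma^3\Big)\ \ge\ \frac{k^2}{4}\rho .
$$

Integrate along characteristics and drop the nonnegative boundary term. (On a diameter, $b$ jumps upward at the centre, which only helps.) Since $T\rho=K\rho$, this gives $b\ge Kb+\frac{k^2}{4}K\rho$. By iteration,

$$
K^nb+\frac{k^2}{4}\sum_{j=1}^nK^j\rho\le b,
\qquad\text{and hence}\qquad
\sum_{j\ge1}K^j\rho\le\frac6{k^2}. \tag{7}
$$

In particular, $K^nb\le b$ and $K^n\rho\to0$ pointwise. As $1\le b+\rho$, it follows that $\limsup_nK^n1\le b$. The left side does not depend on $k$, while $b\to0$ pointwise as $k\to0$. Therefore, pointwise,

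$$
K^n1\to0,\qquad\sum_{j\ge0}K^jA1=\sum_{j\ge0}\big(K^j1-K^{j+1}1\big)=1. \tag{8}
$$

By (8), the series $\sum_{j\ge0}K^jAh$ converges absolutely at every point, and its sum lies between $\inf h$ and $\sup h$. By dominated convergence, the sum solves (6) with $S=0$.

Conversely, any solution of (6) satisfies

$$
u=\sum_{j=0}^{n-1}K^j(Ah+TS)+K^nu,\qquad |K^nu|\le\|u\|\,K^n1\to0.
$$

This proves uniqueness. If $|S|\le N\rho$, then $|TS|\le NK\rho$, and (b) follows from (7) and (8). ∎

The characteristic flows preserve null sets, so the same argument gives uniqueness among $L^\infty$ functions satisfying (6) almost everywhere. Our solutions are therefore those of [9].

## 3. Decay of the Milne solution

Put $\kappa=e^{-4}/12$.

**Lemma 2.** *Let $f$ solve (3). There is a constant $f_\infty$, linear in $h$, such that*

$$
|f_\infty|\le\|h\|,\qquad |f(\eta,\phi)-f_\infty|\le3\|h\|e^{-\kappa\eta}.
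$$

*Proof.* For $a>0$, the translate $f(a+\cdot,\cdot)$ solves (3) with force $F(a+\cdot)\le0$ and datum $f(a,\cdot)$. So Lemma 1 applies on every region $\{\eta>a\}$.

We first claim that every solution $f\ge0$ satisfies

$$
\inf_{\eta>2}f\ge2\kappa I,\qquad\text{where } I=\int_0^1\bar f(\eta)\,d\eta. \tag{9}
$$

We use the inequality $f\ge Kf$ twice.

Suppose that $1\le\eta\le2$ and $\sigma\ge\frac12$. By (4), the backward characteristic moves toward $\eta=0$ with speed between $\frac12$ and $1$. It crosses all of $(0,1)$ by time $4$, so $f\ge Kf\ge e^{-4}I$ at such points. The directions with $\sigma\ge\frac12$ form one third of the circle. Thus

$$
\bar f\ge\tfrac13e^{-4}I=4\kappa I\quad\text{on }[1,2].
$$

Now suppose that $\eta=2$ and $\sigma>0$. By (4), the backward characteristic stays in $1\le\eta\le2$ for $0\le t\le1$. Hence

$$
f(2,\phi)\ge(1-e^{-1})\,4\kappa I\ge2\kappa I .
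$$

Lemma 1(a) on $\{\eta>2\}$ now gives (9).

For a general solution, let $m=\inf f$ and $M=\sup f$. Apply (9) to $f-m$ and to $M-f$, and add the results. The two integrals sum to $M-m$, so

$$
\sup_{\eta>2}f-\inf_{\eta>2}f\le(1-2\kappa)(M-m).
$$

We have $M-m\le2\|h\|$. Repeating the argument for the translates gives

$$
\sup_{\eta>2j}f-\inf_{\eta>2j}f\le2\|h\|e^{-2\kappa j},\qquad j=0,1,2,\dots
$$

The nested intervals $[\inf_{\eta>2j}f,\ \sup_{\eta>2j}f]$ therefore shrink to a point $f_\infty$ with $|f_\infty|\le\|h\|$. For $2j<\eta\le2j+2$,

$$
|f-f_\infty|\le2e^{2\kappa}\|h\|e^{-\kappa\eta}\le3\|h\|e^{-\kappa\eta}.
$$

The limit $f_\infty$ is linear in $h$ because $f$ is. ∎

## 4. Harmonic functions are close to exact solutions

**Lemma 3.** *Let $q$ be a real $2\pi$-periodic function with Lipschitz derivative, and let $U$ be its harmonic extension. There is a real polynomial $V(x,w)$ with*

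$$
\mathcal LV=0,\qquad |V-U|\le4\varepsilon\|q''\|_{L^\infty}\quad\text{for }|x|\le1,\ w\in S^1.
$$

*Proof.* Regard $x$ and $w$ as complex numbers, so that $(w\cdot\nabla_x)x^n=nwx^{n-1}$. For $1\le n\le1/(2\varepsilon)$, put

$$
P_n=\sum_{j=0}^n(-\varepsilon w\cdot\nabla_x)^jx^n
=\sum_{j=0}^n\frac{n!}{(n-j)!}(-\varepsilon w)^jx^{n-j}.
$$

The first expression gives $(1+\varepsilon w\cdot\nabla_x)P_n=x^n$ by telescoping. The second shows that the velocity average of $P_n$ is $x^n$, since $w^j$ has mean zero for $j\ge1$. Hence

$$
\mathcal LP_n=0,\qquad |P_n-x^n|\le\sum_{j\ge1}(\varepsilon n)^j\le2\varepsilon n .
$$

For $n>1/(2\varepsilon)$, put $P_n=0$. Then again $\mathcal LP_n=0$ and $|P_n-x^n|\le1\le2\varepsilon n$.

Let $c_n$ be the Fourier coefficients of $q$, so that $U=c_0+2\operatorname{Re}\sum_{n\ge1}c_nx^n$. Set $V=c_0+2\operatorname{Re}\sum_{n\ge1}c_nP_n$. This sum is finite, and $\mathcal LV=0$. By Cauchy–Schwarz and Parseval,

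$$
|V-U|\le4\varepsilon\sum_{n\ge1}n|c_n|
\le4\varepsilon\,\frac{\pi}{\sqrt6}\Big(\sum_{n\ge1}n^4|c_n|^2\Big)^{1/2}
\le4\varepsilon\,\frac{\pi}{\sqrt{12}}\,\|q''\|_{L^\infty}.
$$

Since $\pi<\sqrt{12}$, the lemma follows. ∎

## 5. Proof of (A)

Let $f$ and $q$ be as in §1.1, and put $v=f-q$. Thus $\mathscr U_0^\varepsilon=\psi_0(\varepsilon\eta)v$.

**Step 1: dependence on $\theta$.** The solution maps $h\mapsto f$ and $h\mapsto f_\infty$ of (3) are linear, have norm at most $1$, and do not depend on $\theta$. Since $\partial_\theta^2g$ is bounded, the difference quotients of $g$ in $\theta$ converge uniformly. So $\partial_\theta f$ exists and is the Milne solution with datum $\partial_\theta g$, and its limit is $q'$. Both $\partial_\theta f$ and $q'$ are Lipschitz in $\theta$ with constant $\|\partial_\theta^2g\|$. With Lemma 2, this gives

$$
|v|\le3\|g\|e^{-\kappa\eta},\qquad
|\partial_\theta v|\le3\|\partial_\theta g\|e^{-\kappa\eta},\qquad
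\|q''\|_{L^\infty}\le\|\partial_\theta^2g\|. \tag{10}
$$

**Step 2: the residual of the layer.** On the support of $\psi_0(\varepsilon\eta)$ we have $r>\frac12$ and $F=-\varepsilon/r$. By (2) and the Milne equation for $v$,

$$
\mathcal L\mathscr U_0^\varepsilon
=\varepsilon\psi_0'(\varepsilon\eta)\sin\phi\;v
-\frac{\varepsilon}{r}\,\psi_0(\varepsilon\eta)\cos\phi\;\partial_\theta v. \tag{11}
$$

This identity holds along chords without separate differentiability in $\eta$ or $\phi$. Indeed, on a piece of a chord in $\{r>\frac12\}$, the curve $(\eta(t),\phi(t))$ is a Milne characteristic. Put $G(t,\vartheta)=v(\eta(t),\vartheta,\phi(t))$. By Step 1, $G_t=\bar v-v$ is uniformly Lipschitz in $\vartheta$. Also $G_\vartheta$ is Lipschitz in $\vartheta$, and it is Lipschitz in $t$ because $\partial_\theta v$ is a bounded Milne solution. Changing one variable at a time gives

$$
G(t,\theta(t))-G(s,\theta(s))=\int_s^t\big(G_t+\dot\theta\,G_\vartheta\big)(t',\theta(t'))\,dt'+O(|t-s|^2).
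$$

Subdividing $[s,t]$ removes the error term. This is the chain rule used in (11).

From (10) and (11),

$$
|\mathcal L\mathscr U_0^\varepsilon|\le\varepsilon Be^{-\kappa\eta},
\qquad B=3\|\psi_0'\|\,\|g\|+6\|\partial_\theta g\|.
$$

**Step 3: the remainder.** Apply Lemma 3 to $q$, whose harmonic extension is $U_0^\varepsilon$, and set

$$
R=u^\varepsilon-V-\mathscr U_0^\varepsilon .
$$

Then $\mathcal LR=-\mathcal L\mathscr U_0^\varepsilon$. On $\Gamma^-$,

$$
R=g-V-(g-q)=U_0^\varepsilon-V,
$$

which is bounded by $4\varepsilon\|\partial_\theta^2g\|$. Lemma 1(b) with $k=\kappa$ gives

$$
\|R\|\le4\varepsilon\|\partial_\theta^2g\|+6\kappa^{-2}B\varepsilon .
$$

Therefore

$$
\|u^\varepsilon-U_0^\varepsilon-\mathscr U_0^\varepsilon\|
\le\|R\|+\|V-U_0^\varepsilon\|
\le\big(8\|\partial_\theta^2g\|+6\kappa^{-2}B\big)\,\varepsilon. \qquad ∎
$$

## 6. Proof of (B)

Let $g=\cos\phi$. If $Ag$ has velocity average zero, then $KAg=0$, so $Ag$ is itself the solution of (6) with $S=0$. We show that this happens in both problems.

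For the flat Milne problem,

$$
Ag=\cos\phi\;e^{-\eta/\sin\phi}\quad\text{if }\sin\phi>0,\qquad Ag=0\quad\text{otherwise}.
$$

This function is odd under $\phi\mapsto\pi-\phi$, so it has mean zero and is the solution. Its limit as $\eta\to\infty$ is $0$. Thus

$$
U_0=0,\qquad
\mathscr U_0=\psi_0(\varepsilon\eta)\cos\phi\;e^{-\eta/\sin\phi}\,\mathbf 1_{\{\sin\phi>0\}} .
$$

In the disk, $r\cos\phi=x_2w_1-x_1w_2$ is constant along chords and equals $g$ on $\Gamma^-$. So $Ag=r\cos\phi\;e^{-\tau}$. Solving $|x-\varepsilon\tau w|=1$ with $x\cdot w=-r\sin\phi$ gives

$$
\varepsilon\tau=\sqrt{1-r^2\cos^2\phi}-r\sin\phi .
$$

Again $Ag$ is odd under $\phi\mapsto\pi-\phi$. Hence

$$
u^\varepsilon=r\cos\phi\,
\exp\left(-\frac{\sqrt{1-r^2\cos^2\phi}-r\sin\phi}{\varepsilon}\right).
$$

Both $u^\varepsilon$ and $U_0+\mathscr U_0$ lie between $0$ and $\cos\phi$, so they differ by at most $1$. On the open set $\{0<r<1,\ -\pi/2<\phi<0\}$, we have $U_0+\mathscr U_0=0$. There $u^\varepsilon$ is continuous and tends to $1$ as $(r,\phi)\to(1,0)$. The essential supremum of the difference is therefore exactly $1$. ∎

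**Remark (the rate in (A) is sharp).** For $g=\cos\theta$ we have $f=q=\cos\theta$, so $\mathscr U_0^\varepsilon=0$ and $U_0^\varepsilon=x_1$. The error $E=u^\varepsilon-x_1$ has zero inflow datum and satisfies $\mathcal LE=-\varepsilon w_1$. By (6),

$$
E-KE=-\varepsilon w_1(1-e^{-\tau}).
$$

Since $K$ has norm at most $1$ on $L^\infty$, we get $\|E\|_{L^\infty}\ge\frac{\varepsilon}{2}(1-e^{-2/\varepsilon})\ge\varepsilon/3$.

## References

[1] C. Bardos, R. Santos and R. Sentis, *Diffusion approximation and computation of the critical size*, Trans. Amer. Math. Soc. 284 (1984), 617–649.

[2] A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, *Boundary layers and homogenization of transport processes*, Publ. Res. Inst. Math. Sci. 15 (1979), 53–157.

[3] E. Demattè and J. J. L. Velázquez, *On the diffusion approximation of the stationary radiative transfer equation with absorption and emission*, arXiv preprint (2023).

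[4] Y. Guo and L. Wu, *$L^2$ diffusive expansion for neutron transport equation*, arXiv:2301.11996.

[5] Q. Li, J. Lu and W. Sun, *Validity and regularization of classical half-space equations*, arXiv:1606.01311.

[6] Z. Ouyang and L. Wu, *Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains*, arXiv:2609.00698.

[7] L. Wu, *Boundary layer of transport equation with in-flow boundary*, arXiv:1805.08652.

[8] L. Wu, *Asymptotic analysis of transport equation in bounded domains*, arXiv:2002.02766.

[9] L. Wu and Y. Guo, *Geometric correction for diffusive expansion of steady neutron transport equation*, Comm. Math. Phys. 336 (2015), 1473–1553; arXiv:1404.2583. Numbering follows the arXiv version.

[10] L. Wu, X. Yang and Y. Guo, *Asymptotic analysis of transport equation in annulus*, arXiv:1604.00705.
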